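\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\jacob #1#2{\genfrac{(}{)}{}{}{#1}{#2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Guo--Pan--Zhang congruence]
{A short proof of the Guo--Pan--Zhang congruence\\[5pt]
for truncated $q$-hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $(x)_k=\prod_{i=0}^{k-1}(x+i)$ and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$.
For a rational number $x$ with denominator prime to $n$, let
$\langle x\rangle_n$ be its least nonnegative residue modulo $n$.
Z.-H. Sun \cite{S14} showed that
\begin{equation}\label{sun}
\sum_{k=0}^{p-1}\frac{(\alpha)_k(1-\alpha)_k}{k!^2}
\equiv(-1)^{\langle-\alpha\rangle_p}\pmod{p^2}
\end{equation}
for every odd prime $p$ and every $p$-integral rational $\alpha$.
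For $p\geq5$ and $\alpha=1/2$, $1/3$, $1/4$, $1/6$, the right-hand side is the
Legendre symbol $\jacob{-1}p$, $\jacob{-3}p$, $\jacob{-2}p$, $\jacob{-1}p$,
respectively. These four cases had been conjectured by Rodriguez-Villegas
\cite{RV03} and settled by Mortenson \cite{M03a,M03b}; see also \cite{GN} for
later generalizations.

The $q$-analogues of these congruences concern the truncated series
$$
{}_2\phi_1\bigg[\begin{matrix}x_1,\,x_2\\y\end{matrix}\bigg|q,z\bigg]_n
=\sum_{k=0}^{n-1}\frac{(x_1;q)_k(x_2;q)_k}{(y;q)_{k}(q;q)_k}z^k
$$
and the cyclotomic polynomials $\Phi_n(q)$. According to a conjecture of Guo and
Zeng \cite{GZ14}, for primes $p\geq5$ and $d\in\{2,3,4,6\}$,
\begin{equation}\label{gz}
{}_2\phi_1\bigg[\begin{matrix}q,\,q^{d-1}\\q^d\end{matrix}\bigg|q^d,1\bigg]_p
\equiv(-1)^{\langle-1/d\rangle_p}q^{\frac{(d-1)(1-p^2)}{2d}}\pmod{\Phi_p(q)^2}.
\end{equation}
They proved the case $d=2$, and the other cases modulo $\Phi_p(q)$.
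Guo, Pan and Zhang \cite{GPZ} derived \eqref{gz} from a $q$-analogue of
\eqref{sun}. The purpose of this note is to give a short proof of their theorem,
which we state with a necessary correction of sign.

\begin{theorem}\label{main}
Let $n,d\geq2$ be coprime integers and let $r\in\Z$. Put
$a=\langle-r/d\rangle_n$ and $m=(ad+r)/n$. Then, modulo $\Phi_n(q)^2$,
\begin{equation}\label{qrv}
{}_2\phi_1\bigg[\begin{matrix}q^r,\,q^{d-r}\\q^d\end{matrix}\bigg|q^d,1\bigg]_n
\equiv(-1)^{a+m(n-1)}q^{(ad+r)(a-\frac{n-1}{2})-d\binom{a+1}2}.
\end{equation}
\end{theorem}

The July 2015 arXiv version of \cite{GPZ} omits the factor $(-1)^{m(n-1)}$.
The two statements are identical unless $n$ is even and $m$ is odd, and in that
case Theorem \ref{main} shows that the statement without this factor is false.
Thus for $(n,d,r)=(2,3,2)$ the sum is $1+(1+q)/(1+q+q^2)^2$, which equals $1$ at
$q=-1$, whereas the uncorrected right-hand side is $q^{-1}$. The right sign is
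already in the work of Ni and Pan: \eqref{qrv} is the case $f_0=1$,
$f_1=f_2=\cdots=0$ of \cite[Theorem 1.1]{NP}, with $q$ replaced by $q^{-1}$.

As an illustration, let us recover \eqref{gz}. The exponent of $q$ in \eqref{qrv}
equals
$$
\frac{r(d-r)-m(d-m)n^2}{2d}.
$$
If $r=1$ and $n=p$, then $0<m<d$ and $\gcd(m,d)=1$. For $d\in\{2,3,4,6\}$ this
forces $m(d-m)=d-1$, and \eqref{gz} follows.

The proof in \cite{GPZ} expands two $q$-binomial coefficients to first order,
evaluates the resulting double sums, distinguishes the parity of $n$, and computes
two $q$-harmonic sums. The proof in \cite{NP} also works out the first-order terms
explicitly. Our observation is that these terms never have to be computed.
When $r$ runs through a residue class modulo $n$, both sides of \eqref{qrv} are
\emph{linear functions of $m$} modulo $\Phi_n(q)^2$. They are equal at $m=0$ and at
$m=d$, where the series terminates, and so they are congruent for all $m$.

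The closest earlier arguments are those of Guo \cite{G19}, based on the creative
microscoping of Guo and Zudilin \cite{GZu}, and the use of two terminating
specializations comes from there. For odd $n$, Guo treats in this way the case
$(d,r)=(2,1)$ of \eqref{qrv}, and also a variant of the general sum with the extra
weight $2q^{dk}/(1+q^{dk})$; see \cite[Theorem 1.7 and Corollary 1.4]{G19}.
In both situations the two terminating values coincide. For \eqref{qrv} they differ
in general, so that method would call for a right-hand side depending on an
auxiliary variable and interpolating between them. Linearity in $m$ makes the
auxiliary variable and the parametric congruence unnecessary, and it handles odd
and even $n$ together. First-order expansion in the parameters is itself a familiar
tool for $p$-adic supercongruences; see Long and Ramakrishna \cite{LR} and Mao and
Pan \cite{MP}.

\section{Proof of Theorem \ref{main}}

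As usual, congruences are taken in the ring $\mathcal O\subset\Q(q)$ of rational
functions whose denominators are prime to $\Phi_n(q)$. Since $\Phi_n(q)$ is monic,
they amount to divisibilities in $\Z[q]$ once denominators are cleared.
The one result we quote is the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR},
$$
\sum_{k=0}^{j}\frac{(q^{-j};q)_k(x;q)_k}{(y;q)_k(q;q)_k}
\bigg(\frac{yq^j}{x}\bigg)^k=\frac{(y/x;q)_j}{(y;q)_j}.
$$
Take $x=q^{j+1}$ and $y=q$, and then replace $q$ by $q^d$. As the terms with $k>j$
vanish, we get
\begin{equation}\label{chu}
\sum_{k=0}^{n-1}\frac{(q^{-jd};q^d)_k(q^{(j+1)d};q^d)_k}{(q^d;q^d)_k^2}
=(-1)^jq^{-d\binom{j+1}2}\qquad(0\leq j\leq n-1).
\end{equation}

Fix $n$, $d$ and $a$, and let $r=mn-ad$, where $m$ now ranges over $\Z$.
The two sides of \eqref{qrv} are
$$
L(m)=\sum_{k=0}^{n-1}\frac{(q^{mn-ad};q^d)_k(q^{(a+1)d-mn};q^d)_k}{(q^d;q^d)_k^2},
\qquad R(m)=(-1)^aq^{-d\binom{a+1}2}u^m,
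$$
where $u=(-1)^{n-1}q^{an-\binom n2}$. We have $q^n\equiv u\equiv1\pmod{\Phi_n(q)}$.
Indeed, if $\zeta$ is a primitive $n$-th root of unity, then $\zeta^{\binom n2}$ is
the product of all the roots of $x^n-1$, which is $(-1)^{n-1}$.

Because $\gcd(n,d)=1$, the denominators in $L(m)$ are prime to $\Phi_n(q)$.
Multiplying out the numerators, we see that $L(m)-R(m)$ is a finite sum of terms
$cw^m$, where $c,w\in\mathcal O$ do not depend on $m$, and $w$ is either $u$ or an
integral power of $q^n$. As $(w-1)^2\equiv0\pmod{\Phi_n(q)^2}$, the binomial theorem
gives $w^m\equiv1+m(w-1)\pmod{\Phi_n(q)^2}$ for integers $m$ of either sign.
Hence there are $A,B\in\mathcal O$ such that
\begin{equation}\label{linear}
L(m)-R(m)\equiv A+Bm\pmod{\Phi_n(q)^2}\qquad\text{for all }m\in\Z.
\end{equation}

On the other hand, \eqref{chu} with $j=a$ and with $j=n-1-a$ gives
\begin{align*}
L(0)&=(-1)^aq^{-d\binom{a+1}2}=R(0),\\[5pt]
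L(d)&=(-1)^{n-1-a}q^{-d\binom{n-a}2}=R(d).
\end{align*}
The last equality holds because $\binom{n-a}2=\binom{a+1}2-an+\binom n2$, and
because $(d-1)(n-1)$ is even for coprime $d$ and $n$. By \eqref{linear}, therefore,
$A\equiv A+Bd\equiv0\pmod{\Phi_n(q)^2}$. The nonzero constant $d$ is a unit of
$\mathcal O$, so $A\equiv B\equiv0$, and $L(m)\equiv R(m)\pmod{\Phi_n(q)^2}$ for
every $m$.
\qed

\end{document}
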